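# Zippin's theorem for superreflexive spaces, and optimal isometric universal spaces of bounded Szlenk index

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

All spaces are real. For $1\le\alpha,\beta<\omega_1$, let $\mathcal C_{\alpha,\beta}$ be the class of separable reflexive $X$ with $\mathrm{Sz}(X)\le\omega^\alpha$ and $\mathrm{Sz}(X^*)\le\omega^\beta$.

Zippin [Z] proved that every separable reflexive space embeds into a reflexive space with a basis. For $\gamma=\alpha\cdot\omega$, Odell, Schlumprecht and Zsák [OSZ, Theorems B and C] proved that every member of $\mathcal C_{\gamma,\gamma}$ embeds into a member with a basis, and that some space in $\mathcal C_{\gamma+1,\gamma+1}$ is isomorphically universal for $\mathcal C_{\gamma,\gamma}$. The best results known to me in these directions are the following.

- Schlumprecht [S] embeds every separable reflexive $X$ isomorphically into a reflexive $Z$ with a basis such that $\mathrm{Sz}(Z)=\mathrm{Sz}(X)$ and $\mathrm{Sz}(Z^*)=\mathrm{Sz}(X^*)$.
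- Causey constructs, for every $\alpha$, a space in $\mathcal C_{\alpha+1,\alpha+1}$ that is isomorphically universal for $\mathcal C_{\alpha,\alpha}$ [C1], and shows that this index is optimal [C2].
- Kurka [K2] obtains isometric embeddings and isometrically universal spaces with monotone bases. His statements give no bound on the Szlenk indices.
- Odell and Schlumprecht [OS] embed every separable superreflexive space into a reflexive space whose finite-dimensional decomposition has upper and lower power-type estimates.

None of these results asserts that the larger space is superreflexive when the given spaces are.

For $1<q<\infty$, say that $X$ satisfies $(A_q)$ if there are $c>0$ and an equivalent norm $|\cdot|$ on $X^*$ such that
$$\liminf_j|y+h_j|^q\ge |y|^q+c\liminf_j|h_j|^q$$
for every $y\in X^*$ and every weak\* null sequence $(h_j)$. Every superreflexive space satisfies some $(A_q)$; see Section 2.

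**Theorem 1.** *Let $X$ be infinite-dimensional with separable dual. Then $X$ embeds isometrically into a space $Z$ with a monotone shrinking basis such that:*

*(a) $Z$ is isomorphic to a quotient of $X\oplus R$, where $R$ is reflexive, $\mathrm{Sz}(R)\le \mathrm{Sz}(X)$ and $\mathrm{Sz}(R^*)=\omega$. Hence $\mathrm{Sz}(Z)=\mathrm{Sz}(X)$. If $X$ is reflexive, then so is $Z$, and $\mathrm{Sz}(Z^*)=\mathrm{Sz}(X^*)$.*

*(b) If $X$ satisfies $(A_q)$ and $1/p+1/q=1$, then $Z$ can also be taken isomorphic to a quotient of $\ell_p(X)$. The isomorphism constant depends only on $q$, $c$ and the equivalence constant of $|\cdot|$.*

**Corollary.** *Every separable superreflexive space $X$ is isometric to a subspace of a superreflexive space with a monotone basis, and to a quotient of such a space. If $X$ has martingale type $p$ and martingale cotype $s$, these spaces can be chosen to have both. They can also be chosen UMD if $X$ is UMD.*

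**Theorem 2.** *Let $1\le\alpha,\beta<\omega_1$. There is $U\in\mathcal C_{\alpha+1,\beta+1}$ with a monotone basis such that every member of $\mathcal C_{\alpha,\beta}$ is isometric both to a subspace and to a quotient of $U$. Neither index can be lowered.*

**Theorem 3.** *Let $2\le q<r<\infty$ and $K<\infty$. There is a superreflexive space $U$ with a monotone basis and martingale cotype $r$ with the following property. Every separable space with martingale cotype $q$ constant at most $K$ is isometric both to a subspace and to a quotient of $U$.*

Theorem 1 contains the embedding statements of [OSZ] and [S] quoted above. Its main novelty is the description of $Z$ as a quotient, which gives the Corollary. Theorem 2 makes the universality theorems of [OSZ] and [C1] isometric, with no loss in the index and with the two indices controlled separately. Theorem 3 is its superreflexive counterpart. To my knowledge, the Corollary and Theorem 3 are new even in isomorphic form. I do not know whether $r=q$ is possible in Theorem 3.

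**Credit for ideas.** Liftings through overlapping finite-dimensional pieces go back to Johnson and Zippin and are used in [OS, S]. Repeating small copies of a basis is Pełczyński's device [Pe]. Tree spaces combined with interpolation, and rational norms on the nodes, follow [AD, K1]. The norm in Section 5 is inspired by the James tree norm and the jump counting of [PX]. Lemma 6 is a form of heavy-path decomposition.

## 2. Tools

For a weak\* compact set $K$, let $K'_\varepsilon$ be the set of points all of whose weak\* neighbourhoods meet $K$ in a set of diameter greater than $\varepsilon$. Iterating, with intersections at limit ordinals, gives $K^{(\xi)}_\varepsilon$. Let $\mathrm{Sz}(K,\varepsilon)$ be the least $\xi$ with $K^{(\xi)}_\varepsilon=\emptyset$. By compactness it is not a limit ordinal. Put $\mathrm{Sz}(K)=\sup_\varepsilon \mathrm{Sz}(K,\varepsilon)$ and $\mathrm{Sz}(X)=\mathrm{Sz}(B_{X^*})$.

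We use the following facts about infinite-dimensional separable spaces.

**(S1)** If $X^*$ is separable, then $\mathrm{Sz}(X)=\omega^\alpha$ for some $1\le\alpha<\omega_1$. The index is an isomorphic invariant and does not increase on passing to subspaces or quotients. Also $\mathrm{Sz}(X\oplus Y)=\max\{\mathrm{Sz}(X),\mathrm{Sz}(Y)\}$. See [OSZ, Br].

**(S2)** $\mathrm{Sz}(\ell_2(X))=\mathrm{Sz}(X)$. The $c_0$-sum and the $\ell_p$-sums ($1<p<\infty$) of a sequence of nonzero finite-dimensional spaces have index $\omega$. See [Br, Section 2].

**(S3)** If $K\subset B_{X^*}$ is weak\* compact and norming and $\mathrm{Sz}(K)\le\omega^\alpha$, where $\alpha<\omega_1$, then $\mathrm{Sz}(X)\le\omega^\alpha$. See [S, Theorem C].

**(S4)** A basis is shrinking if some weak\* compact norming set $K$ lies in the closed span of its coordinate functionals. Indeed, bounded block sequences tend to zero pointwise on $K$, so they are weakly null in $C(K)$.

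A dyadic martingale has the form $x_j=x_{j-1}+\varepsilon_jh_j$. Here $x_0$ is constant, the $\varepsilon_j$ are independent uniform signs, and $h_j$ depends only on $\varepsilon_1,\dots,\varepsilon_{j-1}$. *Martingale cotype $q$ with constant $K$* means that every such martingale satisfies
$$\sum_{j=1}^n\mathbb E\|h_j\|^q\le K^q\,\mathbb E\|x_n\|^q .$$

**(M)** (See [P1, P2].) Martingale cotype $q$ is equivalent to the existence of an equivalent *$q$-convex* norm, meaning one with
$$|x|^q+c|h|^q\le\tfrac12\big(|x+h|^q+|x-h|^q\big)$$
for some $c>0$. It passes to subspaces, quotients and $\ell_p(X)$ for $1<p\le q$. These statements hold with control of the constants. Superreflexivity is self-dual and is equivalent to martingale cotype $q$ for some $q\in[2,\infty)$. A space has martingale type $p$ exactly when its dual has martingale cotype $p'=p/(p-1)$.

A $q$-convex norm on $X^*$ gives $(A_q)$: take $x=y+h_j/2$ and $h=h_j/2$, and use weak lower semicontinuity of the norm.

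**Lemma 1.** *Let $K,L$ be weak\* compact subsets of duals of separable spaces. Let $\Gamma\subset K\times L$ be closed and project onto $L$. Suppose that $\limsup\|w_j-w\|\le\varepsilon$ whenever $(y_j,w_j)\to(y,w)$ in $\Gamma$ and $\|y_j-y\|\le\delta$ for all $j$. Then $\mathrm{Sz}(L,3\varepsilon)\le\mathrm{Sz}(K,\delta)$.*

*Proof.* We show by induction that each $w\in L^{(\xi)}_{3\varepsilon}$ has a partner $y\in K^{(\xi)}_\delta$ with $(y,w)\in\Gamma$. Limit steps follow from compactness.

If $w\in L^{(\xi+1)}_{3\varepsilon}$, choose $w_j\in L^{(\xi)}_{3\varepsilon}$ with $w_j\to w$ and $\|w_j-w\|>3\varepsilon/2$. Along a subsequence, their partners $y_j\in K^{(\xi)}_\delta$ converge to a partner $y$ of $w$. By hypothesis, $\|y_j-y\|>\delta$ infinitely often. So $y\in K^{(\xi+1)}_\delta$. ∎

**Lemma 2.** *Let $\|\cdot\|_0\le\|\cdot\|_1$ be norms on $c_{00}$ for which the unit vectors are a monotone basis. Let $A_i$ be the completions and $A_i'$ the closure of $c_{00}$ in $A_i^*$. Suppose that the unit vectors are shrinking in $A_0$ and in $A_1'$. Then they are a monotone basis of a reflexive space $A$ with*
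$$\|\cdot\|_0\le\|\cdot\|_A\le\|\cdot\|_1,\qquad \mathrm{Sz}(A)\le\mathrm{Sz}(A_0),\qquad \mathrm{Sz}(A^*)\le\mathrm{Sz}(A_1').$$

*Proof.* Take the real interpolation space $A=(A_0,A_1)_{1/2,2}$, normed by
$$\|x\|_A^2=\frac12\int_0^\infty\Big(\inf_{x=x_0+x_1}\big(\|x_0\|_0+t\|x_1\|_1\big)\Big)^2\frac{dt}{t^2}.$$
The infimum lies between $\min(1,t)\|x\|_0$ and $\min(1,t)\|x\|_1$, which gives the norm inequalities. The basis projections $P_m$ are contractive and $A_0\cap A_1$ is dense. So the unit vectors are a monotone basis.

We use the duality, equivalence and density theorems of [BL, Chapter 3]. The space $A^*=(A_0^*,A_1^*)_{1/2,2}$ consists of the sums $f(v)=\sum_{j\in\mathbb Z}2^jv_j$ for which
$$a(v)=\Big(\sum_j\|v_j\|_{A_0^*}^2\Big)^{1/2}\quad\text{and}\quad b(v)=\Big(\sum_j\|4^jv_j\|_{A_1^*}^2\Big)^{1/2}$$
are finite. Its norm is equivalent to the infimum of $\max\{a(v),b(v)\}$ over all representations. Replacing $v_j$ by $2^kv_{j+k}$ and optimizing in $k$ gives
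$$\|f(v)\|_{A^*}\le C\sqrt{a(v)b(v)}.\tag{1}$$
In particular, for $u\in A_0^*\cap A_1^*$ we have $\|u-P_mu\|_{A^*}\to0$, because the basis of $A_0$ is shrinking. Such $u$ are dense, so the basis of $A$ is shrinking.

The set $\Sigma=\{v:a(v)\le1,\ b(v)\le1\}$ is weak\* compact in $\ell_2(A_0^*)$. For $v\in\Sigma$ and $x\in c_{00}$ we have $|2^jv_j(x)|\le2^{-|j|}\max\{\|x\|_0,\|x\|_1\}$. So $f$ is weak\* continuous on $\Sigma$. By (1) it is also uniformly norm continuous there. Its image contains a ball of $A^*$. Lemma 1 and (S2) now give $\mathrm{Sz}(A)\le\mathrm{Sz}(\Sigma)\le\mathrm{Sz}(A_0)$.

By monotonicity, the interpolation norms of $(A_0^*,A_1^*)$ and $(A_0',A_1')$ agree on $c_{00}$. Hence $A^*=(A_1',A_0')_{1/2,2}$ with equivalent norms. The preceding two paragraphs used only that both bases are monotone and the first is shrinking, so they apply to this couple. Thus $\mathrm{Sz}(A^*)\le\mathrm{Sz}(A_1')$ and the basis of $A^*$ is shrinking. Therefore $A$ is reflexive. ∎

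## 3. Proof of Theorem 1

Let $B=B_{X^*}$ with the weak\* topology. In case (b) use the given $q$. Otherwise put $q=2$. We say that $E\subset X$ *2-norms* $F\subset X^*$ if $\|f\|\le2\|f|_E\|$ for all $f\in F$.

**Lemma 3.** *There are increasing sequences of finite-dimensional subspaces $E_n\subset X$ and $F_n\subset X^*$ with dense unions (put $E_n=F_n=0$ for $n\le0$), nonzero finite-dimensional spaces $L_n\subset X^*\oplus_qX^*$, and operators $T_n:L_n\to F_n$, with the following properties.*

*(i) $E_n$ 2-norms $F_n$, and $D_n=\{x\in E_n:f(x)=0\text{ for all }f\in F_{n-2}\}\ne0$.*

*(ii) $\|T_n\|\le2$ and $\|(T_nz)|_{E_{n-2}}\|\le2^{-n}\|z\|$.*

*(iii) Put $a_n(y)=\|y|_{D_n}\|$. For each $y\in B$ there are $z_n\in L_n$ such that $\sigma_n=\sum_{j\le n}T_jz_j$ tends weak\* to $y$, and*
$$\|\sigma_n\|\le1-4^{-n},\qquad\|z_n\|\le\min\{8,\ 4a_n(y)+16\cdot2^{-n}\}.$$
*In case (b), moreover, $\sum_n\|z_n\|^q$ is bounded in terms of the constants in $(A_q)$.*

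*Proof.* Start with $S_0=\{0\}$, $O_0(0)=B$ and $E_0(0)=0$.

At step $n\ge1$, choose for each $s\in B$ a finite-dimensional $E_n(s)\supset E_{n-1}$ that 2-norms $F_{n-1}+\mathbb Rs$. Then choose a closed neighbourhood $O_n(s)$ of $s$ in $B$ such that:

- **(N1)** $\|(t-s)|_{E_n(s)}\|\le4^{-n}$ for $t\in O_n(s)$;
- **(N2)** $O_n(s)$ misses each $O_{n-1}(s')$, $s'\in S_{n-1}$, that does not contain $s$;
- **(N3)** in case (b), $|t|^q\ge|s|^q+c|t-s|^q-2^{-n}$ for $t\in O_n(s)$.

Condition (N3) can be met by $(A_q)$ and the metrizability of $B$. By compactness, choose a finite set $S_n$ with $B=\bigcup_{s\in S_n}O_n(s)$.

For $s'\in S_{n-1}$ and $s\in S_n\cap O_{n-1}(s')$, condition (N1) and Hahn–Banach give $d(s',s)\in E_{n-2}^\perp$ with
$$\|s-s'-d(s',s)\|\le4^{1-n}.$$
Let $H_n$ be the span of these finitely many vectors. Choose a nonzero $F_n$ containing $F_{n-1}$, $H_n$ and $S_n$. Choose $E_n$ to contain $E_n(s)$ for all $s\in S_n$, to 2-norm $F_n$, and to have dimension greater than $\dim F_n$. In making these choices, include the $n$th terms of fixed dense sequences of $X^*$ and $X$.

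Put $L_n=H_n\oplus_qF_n$ and $T_n(h,f)=h+2^{-n}f$. Then (i) and (ii) hold.

Given $y\in B$, choose $s_n\in S_n$ with $y\in O_n(s_n)$. By (N1), $s_n\to y$ weak\*. By (N2), $s_n\in O_{n-1}(s_{n-1})$. Put
$$\sigma_n=(1-4^{-n})s_n,\quad d_n=d(s_{n-1},s_n),\quad e_n=\sigma_n-\sigma_{n-1}-d_n,\quad z_n=(d_n,2^ne_n).$$
Then $T_nz_n=\sigma_n-\sigma_{n-1}$ and $\|e_n\|\le9\cdot4^{-n}$. Hence
$$\|z_n\|\le\|s_n-s_{n-1}\|+11\cdot2^{-n}\le 8.\tag{2}$$

By duality in $E_n$, there is $f\in F_{n-2}$ with $\|(y-f)|_{E_n}\|=a_n(y)$. For $m\in\{n-1,n\}$,
$$\|s_m-f\|\le2\|(s_m-f)|_{E_m(s_m)}\|\le2a_n(y)+2\cdot4^{-m}.$$
So $\|s_n-s_{n-1}\|\le4a_n(y)+10\cdot4^{-n}$. With (2), this gives the bound in (iii).

In case (b), (N3) gives $c|s_n-s_{n-1}|^q\le|s_n|^q-|s_{n-1}|^q+2^{1-n}$ for $n\ge2$. Sum over $n$ and use (2). ∎

**Lemma 4.** *There is a constant $C_q$ such that, for every nonzero finite-dimensional $L$ and every $\eta>0$, there are a finite-dimensional space $G$ with a monotone basis and operators $\iota:L\to G$ and $\mu:G\to L$ satisfying:*

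- *$\mu\iota=\mathrm{id}$, $\|\iota\|\le C_q$ and $\|\mu\|\le1$;*
- *for every basis projection $P$ and $z\in L$, the vector $\mu P\iota z$ is within $\eta\|z\|$ of the segment $[0,z]$;*
- *$G$ is $C_q$-isomorphic to a subspace of $\ell_q(L)\oplus_q\ell_2$.*

*Proof.* Choose $0<a<1$ with $(1-a)/2<1/q$. By Babenko's theorem [Ba], the trigonometric system is a Schauder basis of $L_2([-\pi,\pi],|t|^adt)$. Regard this as a real Hilbert space, and let $g_l$ be the normalization of $e^{ilt}$, $l\ge1$. Then $(g_l)$ is a basic sequence, with basis constant $b$, say. Since $|\sum_{l\le M}e^{ilt}|\le\min\{M,\pi/|t|\}$,
$$\Big\|\sum_{l\le M}g_l\Big\|=O(M^{(1-a)/2})=o(M^{1/q}).$$

Let $(e_j,e_j^*)_{j\le d}$ be an Auerbach basis of $L$. On $G=L^M$ define
$$N_1(f)=\Big(\frac1M\sum_l\|f_l\|^q\Big)^{1/q},\qquad N_2(f)=dM^{-1/q}\Big(\sum_j\Big\|\sum_le_j^*(f_l)g_l\Big\|^2\Big)^{1/2}.$$
The norm $N_2$ is Hilbertian. As a basis of $G$, take the vectors $e_j$ placed in slot $l$, ordered lexicographically by $(l,j)$.

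For a basis projection $P$ we have $N_2(Pf)\le bN_2(f)$. Also $\sum_j|e_j^*(f_l)|\le2bM^{1/q}N_2(f)$ for each $l$. Since $P$ splits at most one slot, $N_1(Pf)\le N_1(f)+2bN_2(f)$. Therefore
$$\|f\|_G=\max_P\max\{N_1(Pf),N_2(Pf)\}$$
is $(1+2b)$-equivalent to $\max\{N_1,N_2\}$, and it makes the basis monotone.

Put $\iota z=(z,\dots,z)$ and $\mu f=M^{-1}\sum_lf_l$. Then $\|\mu f\|\le N_1(f)$ and $N_1(\iota z)=\|z\|$. For large $M$,
$$N_2(\iota z)\le d^{3/2}M^{-1/q}\Big\|\sum_{l\le M}g_l\Big\|\,\|z\|\le\|z\|.$$
Finally, $\mu P\iota z$ is within $d\|z\|/M$ of $[0,z]$. So every sufficiently large $M$ works. ∎

Apply Lemma 4 to $L_n$ with $\eta=4^{-n}/32$, obtaining $G_n,\iota_n,\mu_n$. For $y\in B$, take $(z_n)$ from Lemma 3 and put $w(y)=(\iota_nz_n)_n$.

### Step 1. The space $R$

We construct $R$ as in (a) such that $W=R^*$ is a space of sequences $w=(w_n)\in\prod G_n$ with the following properties. The concatenated bases of the $G_n$ form a monotone basis of $W$, and
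$$\sup_n\|w_n\|\le\|w\|_W,\qquad\sup_{y\in B}\|w(y)\|_W<\infty.\tag{3}$$

In case (b), take $R=(\sum G_n^*)_{\ell_p}$. Lemma 3 and (S2) give the required properties. By Lemma 4 and Dvoretzky's theorem, $W$ embeds into $\ell_q(X^*)$ with a constant depending only on $q$. Since $W$ is reflexive, this embedding is the adjoint of a surjection $\ell_p(X)\to R$. Thus $X\oplus R$ is isomorphic to a quotient of $\ell_p(X)$.

In the general case, for finitely supported $u\in\prod G_n^*$ put
$$\|u\|_0=\sup_{y\in B}\sum_na_n(y)\|u_n\|,\qquad\|u\|_1=\sum_n\|u_n\|.$$
Since $D_n\ne0$, we have $\max_n\|u_n\|\le\|u\|_0\le\|u\|_1$. The concatenated dual bases are monotone for both norms. Each $a_n$ is weak\* continuous, so
$$\Gamma=\Big\{(y,w)\in B\times\prod G_n:\ \|w_n\|\le a_n(y)\text{ for all }n\Big\}$$
is compact. Its second projection is a norming subset of $B_{A_0^*}$.

If $f\in F_{N-1}$ and $n>N$, then $a_n(y)=a_n(y-f)$. Hence
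$$\|(w_n)_{n>N}\|_{A_0^*}\le\operatorname{dist}(y,F_{N-1})\qquad\text{for }(y,w)\in\Gamma.$$
By (S4), the basis of $A_0$ is shrinking. If $(y^j,w^j)\to(y,w)$ in $\Gamma$ and $\|y^j-y\|\le\delta$, the same estimate gives, for every $N$,
$$\limsup_j\|w^j-w\|_{A_0^*}\le\delta+2\operatorname{dist}(y,F_{N-1}).$$
Let $N\to\infty$. Lemma 1 and (S3) give $\mathrm{Sz}(A_0)\le\mathrm{Sz}(X)$.

The space $A_1'=(\sum G_n)_{c_0}$ has a shrinking basis and index $\omega$. Let $R$ be the space given by Lemma 2. Then $\sup_n\|w_n\|\le\|w\|_W\le\|w\|_{A_0^*}$. Lemma 3(iii) gives $\|w(y)\|_{A_0^*}\le20C_q$. This proves (3).

### Step 2. A quotient of $X\oplus R$ with a basis

Put $Q_n=T_n\mu_n$, and $Qw=\sum_nQ_nw_n$ for finitely supported $w$. For $x\in\bigcup E_k$, Lemma 3(ii) and (3) show that $w\mapsto\sum_n(Q_nw_n)(x)$ is a bounded functional on the reflexive space $W$. Therefore
$$V=\Big\{(y,w)\in X^*\oplus W:\ y(x)=\sum_n(Q_nw_n)(x)\text{ for all }x\in\bigcup_kE_k\Big\}$$
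is weak\* closed. So $V=Z^*$ for a quotient $Z$ of $X\oplus R$.

Let $(y,w)\in V$ and put $y_n=\sum_{j\le n}Q_jw_j\in F_n$. By (3), $\|w_n\|\to0$. Hence
$$\|(y-y_n)|_{E_n}\|\le2\|w_{n+1}\|+\sum_{j\ge n+2}2^{-j}\|w_j\|\longrightarrow0.$$
For $f\in F_k$ and $n\ge k$, it follows that
$$\|y_n-f\|\le2\|(y_n-f)|_{E_n}\|\le2\|y-f\|+o(1).$$
Since $\bigcup F_k$ is dense, $y_n\to y$ in norm. The same estimates with $f=0$ give $\|y_n\|\le2\|y\|+6\|w\|$.

Let $P_m$ be the basis projections of $W$. If the $m$th basis vector lies in $G_n$, then $\|QP_mw-y_{n-1}\|\le2\|w_n\|$. Thus
$$QP_mw\to y\ \text{ in norm},\qquad\|QP_mw\|\le2\|y\|+8\|w\|.\tag{4}$$

Consequently the pairs $(Qe,e)$, with $e$ running through the basis of $W$, form a basis of $V$. Its projections are $P_m(y,w)=(QP_mw,P_mw)$. Its coordinate functionals are weak\* continuous and separate the points of $V$. They therefore form a shrinking basis of $Z$.

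### Step 3. The isometric embedding

By (3), choose $0<\kappa\le1$ with $\kappa\|w(y)\|\le1/2$ for all $y\in B$. By (4),
$$N(y,w)=\sup_m\max\{\|QP_mw\|,\ \kappa\|P_mw\|\}$$
is an equivalent norm on $V$ with $N(y,w)\ge\|y\|$. It is weak\* lower semicontinuous, and it makes the basis monotone.

Let $y\in B$. By Lemma 3(iii), $v(y)=(y,w(y))$ belongs to $V$. Suppose the $m$th basis vector lies in $G_n$. Then $QP_mw(y)$ is within $2\cdot8\cdot4^{-n}/32=4^{-n}/2$ of the segment $[\sigma_{n-1},\sigma_n]$. Put $\theta_m=1-4^{-n}/2$, a nondecreasing sequence in $[1/2,1)$. We obtain
$$v(y)\in\mathcal K:=\{v\in V:N(P_mv)\le\theta_m\text{ for all }m\}.$$

The natural map $J:X\to Z$ has adjoint $J^*(y,w)=y$. So $J^*$ maps every set lying between $\mathcal K$ and $\{N\le1\}$ onto $B$. Hence $J$ is an isometry for every norm on $Z$ whose dual ball lies between these two sets.

### Step 4. A rational norm

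Call a monotone basis *rational* if the unit ball of each initial span is a polytope whose vertices have rational coordinates. By polarity, this property passes to the coordinate functionals. We arrange it now for later use.

Let $V_m=P_mV$ and $B_0=V_0=\{0\}$. We construct symmetric rational polytopes $B_m\subset V_m\cap\{N\le1\}$ that contain $P_m\mathcal K$ in their interior relative to $V_m$. The set $P_m\mathcal K=\mathcal K\cap V_m$ is compact. Given $B_{m-1}$, it lies in the open symmetric convex set
$$\{v\in V_m:N(v)<1,\ P_{m-1}v\in\operatorname{int}B_{m-1}\}.$$
Inside this open set, choose a symmetric rational polytope with $P_m\mathcal K$ in its interior. Let $B_m$ be its convex hull with $B_{m-1}$. Then $P_{m-1}B_m=B_m\cap V_{m-1}=B_{m-1}$.

The set $\mathcal B=\{v:P_mv\in B_m\text{ for all }m\}$ is weak\* closed, convex and symmetric. It satisfies $P_m\mathcal B=\mathcal B\cap V_m=B_m$ and
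$$\{N\le\tfrac12\}\subset\mathcal K\subset\mathcal B\subset\{N\le1\}.$$
Give $Z$ the norm with dual ball $\mathcal B$. Its basis is rational, monotone and shrinking, and $J$ is an isometry.

The index equalities in (a) follow from (S1). In case (b), all constants used depend only on the stated data. ∎

**Proof of the Corollary.** We may assume that $X$ is infinite-dimensional, with martingale type $p\in(1,2]$ and martingale cotype $s\in[2,\infty)$. Then $X$ satisfies $(A_{p'})$ and $X^*$ satisfies $(A_s)$.

Theorem 1 embeds $X$ isometrically into a space with a monotone basis that is isomorphic to a quotient of $\ell_p(X)$. Applied to $X^*$, it represents $X$ as an isometric quotient of a space with a monotone basis that is isomorphic to a subspace of $\ell_s(X)$. By (M) and duality, both spaces have martingale type $p$ and cotype $s$. The UMD property also passes to these sums, subspaces and quotients. ∎

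## 4. Proof of Theorem 2

### 4.1. The tree space

Let $\mathcal Z$ be a nonempty set of spaces with rational monotone bases. For each $Z\in\mathcal Z$, fix a blocking $0=m_0<m_1<\cdots$ of its basis and a sequence of labels from a fixed countable set.

The *$n$th record* $t_n(Z)$ consists of $m_1,\dots,m_n$, the norm of $Z$ on $\mathbb R^{m_n}$, and the first $n$ labels. There are only countably many records. Ordered by truncation, they form a tree $\mathbb T$, possibly with many roots. By a *branch* we always mean a set $\{t_n(Z):n\ge1\}$ with $Z\in\mathcal Z$.

A node $t$ of level $|t|=n$ carries a norm $\|\cdot\|_t$ on $\mathbb R^{m_n}$, with dual norm $\|\cdot\|_t^*$. Attach $m_n-m_{n-1}$ real coordinates to $t$. For a family $x=(x_t)$ of coordinate vectors, let $\pi_tx\in\mathbb R^{m_n}$ be the concatenation of the $x_{t'}$ with $t'\le t$. Put
$$\|x\|_0=\sup_t\|\pi_tx\|_t,\qquad |u|=\sup_t\|\pi_tu\|_t^*.$$

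Enumerate the nodes so that each comes after its predecessors, and list their coordinates in order. This identifies the finitely supported families with $c_{00}$. A basis projection truncates each $\pi_tx$, so the basis is monotone for both norms.

On vectors supported on the branch of $Z$, the norm $\|\cdot\|_0$ is the norm of $Z$. Restriction to this branch is $\|\cdot\|_0$-contractive. This gives:

**(T)** *If a norm on $c_{00}$ is at least $\|\cdot\|_0$ and agrees with it on each branch, then its completion contains a 1-complemented isometric copy of every $Z\in\mathcal Z$.*

### 4.2. Ordinal labels

Given a blocking of the basis of $Z$, write $u_I$ for the restriction of $u\in Z^*$ to the blocks with indices in $I$. For $k\ge1$, let $\mathcal T_k(Z)$ consist of the finite sequences $\mathbf I=(I_1<\dots<I_l)$ of finite intervals, $l\ge0$, for which some $u\in B_{Z^*}$ satisfies $\|u_{I_i}\|\ge2^{-k}$ for all $i$.

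**Lemma 5.** *Let $Z$ have a monotone shrinking basis and $\mathrm{Sz}(Z)\le\omega^\alpha$. If $(m_n)$ increases fast enough, then for each $k$ there is a map $\rho_k^Z:\mathcal T_k(Z)\to[0,\omega^\alpha)$ that strictly decreases when an interval is appended.*

*Proof.* First consider intervals of the unblocked basis. Put $\delta=2^{-k-2}$. Let $K_k(\mathbf I)$ be the weak\* compact set of $u\in B_{Z^*}$ with $\|u_{I_i}\|\ge2^{-k}$ for all $i$. If it is nonempty, there is a largest $\xi$ for which it meets $(B_{Z^*})^{(\xi)}_\delta$. Call this ordinal $r_k(\mathbf I)$. It is less than $\omega^\alpha$ and does not increase under extension of $\mathbf I$.

The intersection at this largest $\xi$ is weak\* compact and misses the next derived set. So it is covered by finitely many sets of diameter at most $\delta$. The basis is shrinking and interval projections have norm at most 2. Hence there is $N_k(\mathbf I)$ such that $\|u_J\|<2^{-k}$ for all $u$ in this intersection whenever $\min J>N_k(\mathbf I)$. Every extension of $\mathbf I$ that contains such a $J$ has strictly smaller $r_k$.

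Require $m_{n+1}\ge N_k(\mathbf I)$ for all $k\le n$ and all $\mathbf I$ within $[1,m_n]$. Now let $(I_1,\dots,I_l)\in\mathcal T_k(Z)$ for the blocked basis. Let $r^j$ be the value of $r_k$ on its first $j$ intervals, and put $r^{-1}=r^0$. These ordinals are nonincreasing. Moreover $r^{j+2}<r^j$ for $j\ge k$, because $I_j$ ends in a block of index at least $k$ and a whole block separates it from $I_{j+2}$. Put
$$\rho_k^Z(I_1,\dots,I_l)=r^l\boxplus r^{l-1}\boxplus\max\{k+1-l,0\},$$
where $\boxplus$ is the natural sum of ordinals. This sum is commutative, is strictly increasing in each argument, and preserves $[0,\omega^\alpha)$.

In passing from $l$ to $l+1$, the last summand drops if $l\le k$, and $r^{l+1}<r^{l-1}$ if $l>k$. So $\rho_k^Z$ strictly decreases. ∎

Let $\mathcal Z$ be the set of all completions of $c_{00}$ that belong to $\mathcal C_{\alpha,\beta}$ and whose unit vector basis is rational and monotone. Apply Theorem 1, with Step 4, to $X$ and to $X^*$. It shows that every $X\in\mathcal C_{\alpha,\beta}$ is isometric to a subspace of a member of $\mathcal Z$ and to a quotient of a member of $\mathcal Z$. For finite-dimensional $X$, use $X\oplus_2\ell_2$.

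For each $Z\in\mathcal Z$, choose a blocking that satisfies Lemma 5 for both $Z$ and $Z^*$. The $n$th label consists of the restrictions of $\rho_k^Z$ and $\rho_k^{Z^*}$, $k\le n$, to sequences of intervals within $[1,n]$. There are countably many possible labels. Form $\mathbb T$, and let $A_0$ be the completion under $\|\cdot\|_0$.

### 4.3. The basis of $A_0$ is shrinking and $\mathrm{Sz}(A_0)\le\omega^{\alpha+1}$

If the support of $u$ in $\mathbb T$ is a chain, then $\|u\|_{A_0^*}\le|u|$. The set
$$\Psi=\{u:\operatorname{supp}u\text{ is a chain and }|u|\le1\}$$
is compact for coordinatewise convergence. It is therefore a weak\* compact norming subset of $B_{A_0^*}$. Write $u_I$ for the restriction of $u$ to the levels in $I$.

Fix $k$ and put $\varepsilon=2^{-k}$. A *certificate* for $u\in\Psi$ is a pair $(t,\mathbf I)$ such that:

- $u_t\ne0$ and $|t|\ge k$;
- $\mathbf I$ is a possibly empty sequence of successive intervals in $[1,|t|]$;
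- $|u_{I_i}|>\varepsilon$ for all $i$.

For every $Z$ with record $t$, the functional $\pi_tu$ shows that $\mathbf I\in\mathcal T_k(Z)$. The ordinal $\rho_k^Z(\mathbf I)$ is part of the record $t$. We call it the *value* of the certificate.

Let $\phi(u)$ be the least value of a certificate for $u$. If $u$ has none, its highest nonzero level $h(u)$ is less than $k$, with the convention $h(0)=0$. In that case put $\phi(u)=\omega^\alpha+(k-h(u))$.

**Claim.** *Each $u\in\Psi$ has a neighbourhood in $\Psi$ on which $\phi(v)\le\phi(u)$, and on which equality implies $\|v-u\|_{A_0^*}\le3\varepsilon$.*

If $u=0$, this holds because $\phi(v)<\phi(0)$ for every $v\ne0$.

Suppose $u\ne0$ has no certificate, and let $t$ be the top node of its support. Use the neighbourhood given by $v_t\ne0$ and $\|\pi_t(v-u)\|_t^*<\varepsilon$. If the support of $v$ goes above $t$, then $\phi(v)<\phi(u)$. Otherwise $\phi(v)=\phi(u)$ and $\|v-u\|_{A_0^*}<\varepsilon$.

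Finally, let $(t,\mathbf I)$ be a certificate of least value for $u$. Use the neighbourhood of those $v$ for which $(t,\mathbf I)$ is a certificate and $\|\pi_t(v-u)\|_t^*<\varepsilon$. On it, $\phi(v)\le\phi(u)$.

Suppose $|v_{(|t|,\infty)}|>\varepsilon$. Then there is $t'>t$ in the support of $v$ such that $|v_J|>\varepsilon$ for $J=(|t|,|t'|]$. The pair $(t',(\mathbf I,J))$ is a certificate for $v$. Computing both values in one $Z$ with record $t'$ gives $\phi(v)<\phi(u)$.

Thus $\phi(v)=\phi(u)$ forces $|v_{(|t|,\infty)}|\le\varepsilon$. This applies in particular to $v=u$, and the Claim follows.

By the Claim and induction, $\Psi^{(\xi)}_{6\varepsilon}\subset\{\phi\ge\xi\}$. Hence
$$\mathrm{Sz}(\Psi,6\varepsilon)\le\omega^\alpha+k+1,$$
and (S3) gives $\mathrm{Sz}(A_0)\le\omega^{\alpha+1}$. The argument also shows that each $u\in\Psi$ is within $\varepsilon$ of a finitely supported functional. By (S4), the basis is shrinking.

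### 4.4. The universal space

Put $\|x\|_1=\sup\{\langle x,u\rangle:u\in c_{00},\ |u|\le1\}$. The basis is monotone for this norm, and $A_1'$ is the completion of $c_{00}$ under $|\cdot|$. Apply Section 4.3 with each $Z$ replaced by $Z^*$. It shows that the basis of $A_1'$ is shrinking and that $\mathrm{Sz}(A_1')\le\omega^{\beta+1}$.

The finitely supported members of $\Psi$ norm $A_0$, so $\|\cdot\|_0\le\|\cdot\|_1$. If $x$ is supported on $\{t':t'\le t\}$, then $\langle x,u\rangle\le\|\pi_tx\|_t\,|u|$. So the two norms agree on each branch.

Lemma 2 gives $U\in\mathcal C_{\alpha+1,\beta+1}$ with a monotone basis. By (T), each $Z\in\mathcal Z$ is isometric to a subspace and to a quotient of $U$. Hence so is each member of $\mathcal C_{\alpha,\beta}$.

### 4.5. Optimality

Let $U$ be any separable reflexive space that contains every member of $\mathcal C_{\alpha,\beta}$ isometrically. Fix $1\le\xi<\omega^\alpha$. The fine Schreier family $\mathcal F_\xi$ is a compact hereditary family of finite subsets of $\mathbb N$. It contains the singletons and has Cantor–Bendixson index $\xi+1$ [OSZ, Sections 3 and 4].

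Put $\|x\|_0=\sup_{F\in\mathcal F_\xi}|\sum_{i\in F}x_i|$, and let $\|\cdot\|_1$ be the $\ell_1$-norm. The norming set $K=\{1_F:F\in\mathcal F_\xi\}$ is 1-separated, so $\mathrm{Sz}(K)=\xi+1$. By (S3), (S4) and Lemma 2, we obtain $A\in\mathcal C_{\alpha,1}$ in whose dual ball $K$ is again 1-separated.

Apply Lemma 1 to the restriction map $B_{U^*}\to B_{A^*}$. It gives
$$\xi<\mathrm{Sz}(B_{A^*},1/2)\le\mathrm{Sz}(B_{U^*},1/6).$$
The last ordinal is not a limit, so it exceeds $\omega^\alpha$. By (S1), $\mathrm{Sz}(U)\ge\omega^{\alpha+1}$.

For $1\le\xi<\omega^\beta$, the same construction gives $A^*\in\mathcal C_{1,\beta}$. Then $K\subset B_{A^*}\subset B_U$, so $\mathrm{Sz}(B_U,1/2)>\xi$. As before, $\mathrm{Sz}(U^*)\ge\omega^{\beta+1}$. ∎

## 5. Proof of Theorem 3

In this section $C$ denotes constants depending only on $q,r,K$.

### 5.1. The branches

Replacing $X$ by $X\oplus_q\ell_q$ and increasing $K$, we may consider only infinite-dimensional spaces. Let $E$ be the $\ell_q$-sum of a set of representatives of the class. It has martingale cotype $q$. By (M), $E^*$ has an equivalent $p'$-convex norm for some $p\in(1,2]$. Thus every $X$ in the class satisfies $(A_{p'})$ and its dual satisfies $(A_q)$, with uniform constants.

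Theorem 1, with Step 4, gives a set $\mathcal Z$ of spaces with rational monotone bases such that every $X$ in the class is isometric to a subspace of a member and to a quotient of a member. The members are uniformly isomorphic to quotients of $\ell_p(E)$ or subspaces of $\ell_q(E)$. By (M), they have equivalent $q$-convex norms with uniform constants.

Fix $Z\in\mathcal Z$, and let $|\cdot|$ now denote the dual of its $q$-convex norm. By the duality of convexity and smoothness,
$$|u+v|^{q'}+|u-v|^{q'}\le2|u|^{q'}+C|v|^{q'}.$$
A finite-dimensional subspace of $Z^*$ is almost normed by finitely many finitely supported vectors. So we can choose the blocking such that $|u-v|^{q'}\ge(1-2^{-n})|u|^{q'}$ whenever $u$ is supported in $[1,m_n]$ and $v$ is supported beyond $m_{n+1}$. For such $u$ and $v$,
$$|u+v|^{q'}\le(1+2^{-n})|u|^{q'}+C|v|^{q'}.$$
Iterate this separately along the even and the odd terms of a block sequence of the blocked basis. This gives a uniform upper $\ell_{q'}$-estimate in $Z^*$. By duality, $\sum_i\|z_{I_i}\|^q\le C\|z\|^q$ for $z\in Z$ and successive intervals $I_i$ of blocks.

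Form the tree of Section 4.1 with these blockings and constant labels. A *segment* is a finite or infinite interval of a branch. Write $x_\gamma$ for the restriction of $x$ to a segment $\gamma$. We have two properties.

**(B1)** If the $\gamma_i$ are disjoint segments inside a segment $\gamma$, then $\sum_i\|x_{\gamma_i}\|_0^q\le C\|x_\gamma\|_0^q$.

**(B2)** Each seminorm $x\mapsto\|x_\gamma\|_0$ satisfies the martingale cotype $q$ inequality with constant $C$.

### 5.2. The norm

Put $s=r/q>1$. For $x\in c_{00}$ and $\lambda>0$, define
$$\Lambda_\lambda(x)=\max_\Gamma\sum_{\gamma\in\Gamma}\big(\|x_\gamma\|_0^q-\lambda\big),\qquad\Phi(x)=\int_0^\infty\Lambda_\lambda(x)\lambda^{s-2}\,d\lambda.$$
Here $\Gamma$ runs over the finite, possibly empty, families of disjoint segments. The maximum exists because $x$ has finite support.

The function $\Phi$ is convex and even, and a change of variable shows that it is homogeneous of degree $r$. Using a single segment gives $\Phi(x)\ge\|x\|_0^r/(s(s-1))$.

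If $x$ is supported on a branch, then (B1) shows that $\Lambda_\lambda(x)\le C\|x\|_0^q$, and that $\Lambda_\lambda(x)=0$ for $\lambda\ge C\|x\|_0^q$. Hence $\Phi(x)\le C\|x\|_0^r$ on branches. Every $x\in c_{00}$ is a finite sum of such vectors, so $\Phi^{1/r}$ is finite and is a norm.

For a small enough $\kappa>0$, the norm
$$\|x\|_U=\max\{\|x\|_0,\ \kappa\Phi(x)^{1/r}\}$$
agrees with $\|\cdot\|_0$ on branches. It is equivalent to $\Phi^{1/r}$. The basis is monotone for it, since basis projections commute with restriction to segments. By (T), the completion $U$ has the required subspaces and quotients.

It remains to prove that every dyadic martingale in $c_{00}$ satisfies
$$\sum_{j=1}^n\mathbb E\,\Phi(h_j)\le C\,\mathbb E\,\Phi(x_n).\tag{5}$$
The segments that detect $h_j$ change with $j$. We will cover them by segments that are chosen without knowledge of the future and are never altered afterwards.

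### 5.3. Covering segments as they arrive

**Lemma 6.** *Suppose branches are received one at a time, with repetitions counted. There is a rule that selects at most one received branch after each arrival, such that at all times:*

- *the number of selections is at most half the number of arrivals;*
- *every node lying on three received branches lies on a selected branch.*

*Proof.* Call a node *free* if it lies on no selected branch. Let $c(t)$ be the number of received branches through $t$. We maintain $c\le2$ on free nodes.

A new branch contains at most one minimal free node $t$. If there is none, or if $c(t)\le2$ after the arrival, select nothing.

Otherwise $c(t)=3$. The nodes $t'\ge t$ with $c(t')\ge2$ form a chain, since two incomparable ones would require four branches through $t$. The sets of received branches through these nodes are nested, finite and nonempty. So one received branch contains the whole chain. Select it. Every free node above $t$ now has $c\le1$.

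Consider the number of minimal free nodes with $c=2$, which is initially zero. An arrival without a selection increases it by at most one. An arrival with a selection decreases it by one. So at most half of the arrivals lead to a selection. ∎

Let $\mathcal L_0$ be the list of received branches. Recursively, let $\mathcal L_{i+1}$ be the list selected from $\mathcal L_i$ by this rule, in order of selection. Let $\mathbb T_i$ be the union of the branches in $\mathcal L_i$. These sets are closed under taking predecessors, decrease with $i$, and are eventually empty.

From each branch in $\mathcal L_i$, delete the nodes that lie on earlier branches of that list. Let $\Pi_i$ be the family of nonempty segments that remain. It partitions $\mathbb T_i$. Later arrivals only add members to $\Pi_i$. After $M$ arrivals,
$$\#\Pi_i\le2^{-i}M.\tag{6}$$

We claim that every finite family $\Gamma$ of disjoint segments in $\mathbb T_0$ satisfies
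$$\sum_{\gamma\in\Gamma}\|h_\gamma\|_0^q\le C\sum_{i\ge0}(i+1)^q\sum_{\tau\in\Pi_i}\|h_\tau\|_0^q\qquad(h\in c_{00}).\tag{7}$$

Each $\gamma$ is partitioned by the segments $(\gamma\cap\tau)\setminus\mathbb T_{i+1}$, where $i\ge0$ and $\tau\in\Pi_i$. For each $i$, at most two of these are nonempty. Indeed, every branch that meets $\gamma\cap(\mathbb T_i\setminus\mathbb T_{i+1})$ passes through its lowest node. By Lemma 6, that node lies on at most two branches of $\mathcal L_i$.

Since $\sum_i(i+1)^{-q'}<\infty$, the triangle inequality and Hölder's inequality give
$$\|h_\gamma\|_0^q\le C\sum_i(i+1)^q\sum_{\tau\in\Pi_i}\|h_{(\gamma\cap\tau)\setminus\mathbb T_{i+1}}\|_0^q.$$
Sum over $\gamma$ and apply (B1) inside each $\tau$. This proves (7).

### 5.4. The martingale inequality

Fix $\lambda>0$. For each $j$, choose a family $\Gamma_j$ attaining $\Lambda_\lambda(h_j)$, as a function of $\varepsilon_1,\dots,\varepsilon_{j-1}$. At time $j$, feed the procedure one branch containing each member of $\Gamma_j$, with all choices again depending only on these signs.

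Let $\Pi_i^j$ be the resulting families at time $j$. They increase with $j$ and depend only on $\varepsilon_1,\dots,\varepsilon_{j-1}$. Put $M=\sum_j\#\Gamma_j$. By (7),
$$\sum_j\Lambda_\lambda(h_j)\le C\sum_i(i+1)^q\sum_j\sum_{\tau\in\Pi_i^j}\|(h_j)_\tau\|_0^q-\lambda M.\tag{8}$$

Fix $i$ and a segment $\tau$. The event that $\tau$ enters $\Pi_i$ at time $j_0$ is determined by $\varepsilon_1,\dots,\varepsilon_{j_0-1}$. On this event, condition on these signs and apply (B2) to the martingale started at $x_{j_0-1}$. Summing over $j_0$ and $\tau$ gives
$$\mathbb E\sum_j\sum_{\tau\in\Pi_i^j}\|(h_j)_\tau\|_0^q\le C\,\mathbb E\sum_{\tau\in\Pi_i^n}\|(x_n)_\tau\|_0^q.$$
The members of $\Pi_i^n$ are disjoint. So, by (6), for any $\lambda_i>0$ the right side is at most
$$C\,\mathbb E\big(\Lambda_{\lambda_i}(x_n)+\lambda_i2^{-i}M\big).$$

Take $\lambda_i=\eta2^{i/2}\lambda$. Since $\sum_i(i+1)^q2^{-i/2}<\infty$, a small enough $\eta=\eta(q,r,K)>0$ makes the total coefficient of $\mathbb EM$ in the expectation of (8) nonpositive. Therefore
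$$\sum_j\mathbb E\,\Lambda_\lambda(h_j)\le C\sum_i(i+1)^q\,\mathbb E\,\Lambda_{\eta2^{i/2}\lambda}(x_n).$$
This holds for every $\lambda>0$. Integrating against $\lambda^{s-2}d\lambda$ gives
$$\sum_j\mathbb E\,\Phi(h_j)\le C\Big(\sum_i(i+1)^q(\eta2^{i/2})^{1-s}\Big)\,\mathbb E\,\Phi(x_n).$$
The series converges because $s>1$. This proves (5). By density, $U$ has martingale cotype $r$, and by (M) it is superreflexive. ∎

## References

- [AD] S. Argyros, P. Dodos, *Genericity and amalgamation of classes of Banach spaces*, Adv. Math. 209 (2007).
- [Ba] K. I. Babenko, *On conjugate functions*, Dokl. Akad. Nauk SSSR 62 (1948).
- [BL] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
- [Br] P. Brooker, *Direct sums and the Szlenk index*, J. Funct. Anal. 260 (2011); arXiv:1003.5708.
- [C1] R. Causey, *Estimation of the Szlenk index of reflexive Banach spaces using generalized Baernstein spaces*, Fund. Math. 228 (2015); arXiv:1308.5416.
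- [C2] R. Causey, *Concerning the Szlenk index*, Studia Math. 236 (2017); arXiv:1501.06885.
- [K1] O. Kurka, *Amalgamations of classes of Banach spaces with a monotone basis*, arXiv:1504.06862.
- [K2] O. Kurka, *Zippin's embedding theorem and amalgamations of classes of Banach spaces*, arXiv:1507.03899.
- [OS] E. Odell, Th. Schlumprecht, *A universal reflexive space for the class of uniformly convex Banach spaces*, Math. Ann. 335 (2006); arXiv:math/0507509.
- [OSZ] E. Odell, Th. Schlumprecht, A. Zsák, *Banach spaces of bounded Szlenk index*, Studia Math. 183 (2007); arXiv:0706.0656.
- [Pe] A. Pełczyński, *Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis*, Studia Math. 40 (1971).
- [P1] G. Pisier, *Martingales with values in uniformly convex spaces*, Israel J. Math. 20 (1975).
- [P2] G. Pisier, *Martingales in Banach Spaces*, Cambridge University Press, 2016.
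- [PX] G. Pisier, Q. Xu, *The strong $p$-variation of martingales and orthogonal series*, Probab. Theory Related Fields 77 (1988).
- [S] Th. Schlumprecht, *On Zippin's embedding theorem of Banach spaces into Banach spaces with bases*, Adv. Math. 274 (2015); arXiv:1408.3311.
- [Z] M. Zippin, *Banach spaces with separable duals*, Trans. Amer. Math. Soc. 310 (1988).
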